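\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{main}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CT}{\widetilde C}
\newcommand{\THT}{\widetilde\Theta}
\newcommand{\CX}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Riemann Singularity Theorem for the\\ Prym Variety of an Arbitrary Covering}
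\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be the Prym variety of a finite covering $\CT\to C$ of smooth curves. At every point $L$ of the theta divisor of $\CT$, we compute the multiplicity of the restriction of that divisor to $L+P$. For an \'etale double cover and a point of the Prym theta divisor, this is the singularity theorem of Smith--Varley and Casalaina-Martin. Here the degree, the ramification and the line bundle $L$ are arbitrary.
\end{abstract}

\section*{Introduction}

The singularities of the theta divisor of a Jacobian can be read from linear series on the curve. Let $\CT$ be a smooth connected complex projective curve of genus $\tilde g$, and let $\THT\subset\Pic^{\tilde g-1}(\CT)$ be its theta divisor. Riemann's singularity theorem says that $\mult_L\THT=h^0(L)$, and Kempf \cite{kempf} gave a determinantal equation for the tangent cone.

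Now let $\pi:\CT\to C$ be a morphism of degree $d\ge2$ onto a smooth curve of genus $g<\tilde g$, with ramification divisor $R$. Its Prym variety $P$ is the identity component of the kernel of the norm, and the divisors cut by $\THT$ on the translates of $P$ represent its natural polarization. For $L\in\THT$ we write
\[
\mu(L)=\mult_L\bigl(\THT|_{L+P}\bigr),
\]
with $\mu(L)=\infty$ if $L+P\subseteq\THT$. The purpose of this paper is to compute $\mu(L)$ in all cases.

The classical case is that of an \'etale double cover with $\Nm L\cong\omega_C$. Mumford \cite{mum} showed that the parity of $h^0$ is then constant on $L+P$. If it is odd, $\mu(L)=\infty$. If it is even, $\THT|_{L+P}=2\Xi$, where $\Xi$ is the Prym theta divisor. Smith and Varley \cite{sv} determined when $\mult_L\Xi>h^0(L)/2$, and Casalaina-Martin \cite{cm} found the multiplicity at those points. Their results combine as follows.

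\begin{main}[Smith--Varley, Casalaina-Martin]\label{old}
Let $\pi$ be an \'etale double cover and $L\in\Xi$. Let $m$ be the largest value of $h^0(C,M)$ over all expressions $L=\pi^*M\otimes\OO_{\CT}(B)$ with $B\ge0$. Then $\mult_L\Xi=\max\{h^0(L)/2,\,m\}$.
\end{main}

This was extended in \cite{cm2} to admissible double covers of irreducible nodal curves, and the tangent cones were studied further in \cite{svpf,svpar}. For other translates of $P$ and other coverings, particular loci have been examined. Izadi \cite{iz} showed that $\mu(\pi^*M)\ge4$ when $\pi$ is an \'etale double cover and $h^0(M)\ge2$. Ikeda \cite{ik} computed multiplicities and tangent cones at certain base points of the polarization of a branched double cover. Lange and Ortega \cite{lo} described the restricted theta divisor for non-cyclic \'etale triple covers in genus two. In a different direction, see \cite{mp} for recent bounds on multiplicities on arbitrary principally polarized abelian varieties.

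To state our results, put $L'=\omega_{\CT}\otimes L^{-1}$. A \emph{null pair} consists of nonzero subspaces $U\subseteq H^0(L)$ and $U'\subseteq H^0(L')$ with $U\cdot U'\subseteq\pi^*H^0(\omega_C)$. Let $\nu(L)$ be the largest value of $\dim U+\dim U'$, or $0$ if there is no null pair. A maximal null pair has the form
\[
V_0=\pi^*H^0(M)\cdot b,\qquad V_0'=\pi^*H^0(M')\cdot b',
\]
where $L=\pi^*M(B)$, $L'=\pi^*M'(B')$, and $b,b'$ define the effective divisors $B,B'$. Call $L$ \emph{exceptional} if $\nu(L)>h^0(L)$. In that case a unique pair $(V_0,V_0')$ attains $\nu(L)=h^0(M)+h^0(M')$.

\begin{main}\label{even}
Let $\pi$ be arbitrary, and let $L\in\THT$ have $h^0(L)$ even. Then
\[
\mu(L)=\max\{h^0(L),\,\nu(L)\}.
\]
\end{main}

In the situation of Theorem \ref{old}, the covering involution exchanges $L$ with $L'$ and $V_0$ with $V_0'$. Hence $\nu(L)=2m$, and Theorem \ref{old} is a special case.

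When $h^0(L)$ is odd the same formula holds, except in the presence of one of the following symmetries. Let $K=\CX(C)$.
\begin{itemize}
\item $L$ is \emph{skew} if there is an isomorphism $\psi:H^0(L)\to H^0(L')$ with $s\cdot\psi(s)\in\pi^*H^0(\omega_C)$ for all $s$.
\item An exceptional $L$ is \emph{self-dual} if two conditions hold. First, $V_0'=\sigma V_0$ for a rational section $\sigma$ of $L'\otimes L^{-1}$. Write $\dv\sigma=F'-F$ with $F,F'$ effective and disjoint. Second, the image $J$ of $H^0(L(F'))\cap KV_0$ in $H^0(L|_F)$ satisfies $J^\perp\subseteq J$ for the quadratic form $x\mapsto\sum_{p\in F}\Res_p(\sigma x^2)$.
\item An exceptional $L$ is \emph{strongly self-dual} if $d=2$ and $0\ne R=R_1+R_2$, with $R_1,R_2\ge0$, $\Nm L\cong\omega_C(\pi_*R_1)$, and
\[
\dim\bigl(H^0(L(R_2))\cap KV_0\bigr)=\dim V_0+\deg R_2 .
\]
\end{itemize}
For example, an exceptional theta characteristic is self-dual, with $F=0$. We will see that a strongly self-dual $L$ is self-dual.

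\begin{main}\label{odd}
Let $\pi$ be arbitrary, and let $h^0(L)$ be odd. Exclude Mumford's case, in which $\pi$ is an \'etale double cover and $\Nm L\cong\omega_C$.
\begin{itemize}
\item[\textnormal{(a)}] If $L$ is not exceptional, then $\mu(L)=h^0(L)+1$ if $L$ is skew, and $\mu(L)=h^0(L)$ otherwise.
\item[\textnormal{(b)}] If $L$ is exceptional, then
\[
\mu(L)=\begin{cases}
\nu(L)&\text{if $L$ is not self-dual,}\\
\nu(L)+1&\text{if $L$ is self-dual but not strongly self-dual,}\\
\nu(L)+2&\text{if $L$ is strongly self-dual.}
\end{cases}
\]
\end{itemize}
\end{main}

Together these theorems determine $\mu(L)$ for every $\pi$ and every $L$. We do not treat reducible curves or general Prym--Tjurin varieties.

We follow Casalaina-Martin and Friedman \cite{cmf,cm} in measuring multiplicity by lifting sections of $L$ along a deformation, and in using deformations supported on general fibers of $\pi$. We add two tools. The first is a limiting argument which lowers the number of sections by two at a time. The second is a residue description of the obstructions up to order four, which is needed for Theorem \ref{odd}.

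Section 1 sets up the obstructions, and Section 2 contains the facts about linear systems that we need. Section 3 treats points which are not exceptional. Theorem \ref{even} is proved in Section 4 and Theorem \ref{odd} in Section 5. Section 6 gives bounds, examples, and equations for tangent cones.

\section{Theta Divisors and Deformations}

\subsection{Preliminaries}

Fix $L\in\THT$, and set $V=H^0(L)$, $V'=H^0(L')$ and $n=\dim V=\dim V'$. The involution $L\mapsto L'$ preserves $\THT$ and takes $L+P$ to $L'+P$, so $\mu(L)=\mu(L')$.

We use the adelic form of Serre duality \cite[Ch.~II]{serre}. Let $E=\CX(\CT)$, and let $\bA$ and $\bA_K$ be the adeles of $E$ and $K$. The trace gives splittings $E=K\oplus E^0$ and $\bA=\bA_K\oplus\bA^0$. We write $x^0$ for the trace-free part of $x$.

A \emph{frame} is a pair of nonzero rational sections of $L$ and $L'$ whose product is $\pi^*\omega$, for a rational differential $\omega$ on $C$. A frame embeds $V,V'$ in $E$. It also embeds in $\bA$ the products $\bL,\bL'$ of the completed stalks of $L,L'$. Put
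\[
\int x=\sum_{p\in\CT}\Res_p(x_p\,\pi^*\omega)\qquad(x\in\bA).
\]
For the pairing $\int xx'$ we have
\begin{equation}\label{dual}
\bL^\perp=\bL',\qquad E^\perp=E,\qquad(\bA^0)^\perp=\bA_K,\qquad K^\perp=K+\bA^0,
\end{equation}
and a subspace containing $\bL$ or $\bL'$ equals its double annihilator. Moreover $V=E\cap\bL$ and $H^1(L)=\bA/(E+\bL)=V'^*$. The tangent space $T$ of $P$ is the image of $\bA^0$ in $H^1(\OO_{\CT})$. The product of $s\in V$ and $s'\in V'$ lies in $\pi^*H^0(\omega_C)$ exactly when $ss'\in K$.

\subsection{Obstructions}

Let $\xi\in\bA^0$ have class $v\in T$. The lattice $e^{-t\xi}\bL[[t]]$ defines a formal deformation $L_t$ of $L$ along the line in $L+P$ spanned by $v$. Let $W_j=W_j(v)\subseteq V$ be the space of sections that lift to $L_t$ modulo $t^{j+1}$. Define $W_j'\subseteq V'$ in the same way using $\omega_{\CT}\otimes L_t^{-1}$.

\begin{lem}[cf.\ {\cite[\S1.1]{cm}}]\label{smith}
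The order of $\THT$ along $L_t$ is $\sum_{j\ge0}\dim W_j$. Its minimum over $v$ is $\mu(L)$, and is attained for general $v$. The obstruction to extending a lift from order $j-1$ to order $j$ induces a pairing $W_{j-1}\times W'_{j-1}\to\CX$ whose kernels are $W_j$ and $W_j'$.
\end{lem}

\begin{proof}
The cohomology of $L_t$ is computed by an $n\times n$ matrix over $\CX[[t]]$ that vanishes at $t=0$. Its determinant defines $\THT$, and its transpose computes the cohomology of the dual family. The assertions follow on diagonalizing the matrix.
\end{proof}

A lift of a nonzero $u\in V$ to order $j$ is a polynomial $x_t=u+tx_1+\dots+t^jx_j$ with $x_i\in\bL$ and $e^{-t\xi}x_t\in E[t]$ modulo $t^{j+1}$. Taking logarithms, the first three conditions are
\begin{equation}\label{lift}
x_1\equiv u\xi,\qquad x_2\equiv\frac{x_1^2}{2u},\qquad x_3\equiv\frac{x_1x_2}{u}-\frac{x_1^3}{3u^2}\pmod E .
\end{equation}
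The obstructions are the classes of the right-hand sides in $H^1(L)$.

Choose a decomposition $\bA=E_c\oplus\bL\oplus Y$, where $E=V\oplus E_c$ and $Y$ is spanned by finitely many adeles of finite support. Let $G$ be the projection onto $E_c$. For $s,s'\in E$ put
\[
\Phi_1(\xi)(s,s')=\int\xi ss',\qquad
\Phi_2(\xi)(s,s')=\int\bigl(\tfrac12\xi^2s-\xi\,G(\xi s)\bigr)s' .
\]
The form $\Phi_1$ on $V\times V'$ depends only on $v$, and its kernels are $W_1$ and $W_1'$. The first order lifts of $u\in W_1$ are $x_1=u\xi-G(u\xi)+s$ with $s\in V$. By the residue theorem,
\begin{equation}\label{second}
\frac12\int\frac{x_1^2f}{u}=\Phi_2(u,f)+\Phi_1(s,f)\qquad(f\in E).
\end{equation}
Hence $W_2$ and $W_2'$ are the kernels of $\Phi_2$ on $W_1\times W_1'$.

\subsection{Elementary deformations}

Let $y\in C$ be general. In particular, over $y$ the map $\pi$ is \'etale, the frame and $\omega$ are regular and nonzero, and $Y$ vanishes. Let $z$ be the coordinate at $y$ with $dz=\omega$, and write $\dot a=da/dz$. For a function $\lambda:\pi^{-1}(y)\to\CX$ with $\Tr\lambda=0$, the \emph{elementary direction} $\xi(y,\lambda)\in\bA^0$ is $\lambda/z$ over $y$ and zero elsewhere. Put $\langle\lambda,s\rangle=\sum_p\lambda(p)s(p)$. For $a,b\in K$ and $s,s'\in E$, all regular over $y$, the direction $\xi(y,\lambda)$ gives
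\begin{equation}\label{el1}
\Phi_1(a,s')=a(y)\langle\lambda,s'\rangle,\qquad\Phi_1(s,b)=\langle\lambda,s\rangle\, b(y).
\end{equation}

\begin{lem}\label{el2}
Let $\xi_i=\xi(y_i,\lambda_i)$ with the $y_i$ distinct, and let $\eta\in\bA^0$ be zero over the $y_i$. There are linear forms $\ell_i,\ell_i'$ and constants $\gamma_{ij}$ such that, for $a\in V\cap K$ and $b\in K$ regular at the $y_i$,
\begin{align*}
\Phi_2\bigl(\eta+\textstyle\sum\rho_i\xi_i\bigr)(a,b)={}&\Phi_2(\eta)(a,b)+\sum_i\rho_i\bigl(\ell_i(a)b(y_i)+a(y_i)\ell_i'(b)\bigr)\\
&+\sum_{i,j}\gamma_{ij}\rho_i\rho_j\,a(y_i)b(y_j)\\
&+\frac12\sum_i\rho_i^2\Tr(\lambda_i^2)\,(\dot ab-a\dot b)(y_i).
\end{align*}
\end{lem}

\begin{proof}
We have $G(a\xi_i)=a(y_i)G(\xi_i)$. Over $y_i$ the functions $G(a\eta)$, $G(\xi_j)$ for $j\ne i$, and $G(\xi_i)-\xi_i$ are regular. So the simple poles give the terms in $\ell_i$ and $\gamma_{ij}$, while $\ell_i'(b)=-\int\eta\, G(\xi_i)b$. The double poles over $y_i$ contribute $\rho_i^2\Tr(\lambda_i^2)\bigl(\frac12(\dot ab+a\dot b)-a\dot b\bigr)(y_i)$.
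\end{proof}

We use two standard facts without comment. On a $k$-dimensional subspace of $E^0$, the forms $\langle\lambda,\cdot\rangle$ of $k$ general elementary directions are independent. On a finite dimensional subspace of $K$, vanishing to prescribed orders at general points imposes the expected number of conditions.

\section{Linear Systems on a Covering}

\subsection{Null pairs}

Suppose $u\in V$ and $u'\in V'$ are nonzero and $uu'\in K$. Then $us'\in K$ if and only if $s'\in Ku'$. So the unique maximal null pair containing $(u,u')$ is
\[
V_0=V\cap Ku,\qquad V_0'=V'\cap Ku'.
\]
Write the zero divisor of $u$ as $\pi^*N+B$, where $B\ge0$ contains no divisor $\pi^*y$. Then $V_0=\pi^*H^0(\OO_C(N))\cdot b$, as in the introduction. Two distinct maximal null pairs meet trivially in both $V$ and $V'$. Hence at most one has total dimension greater than $n$.

We write $m=\dim V_0$ and $m'=\dim V_0'$. A frame is \emph{adapted} to the pair if $V_0=V\cap K$ and $V_0'=V'\cap K$. In an adapted frame we identify $\bar V=V/V_0$ and $\bar V'=V'/V_0'$ with subspaces of $E^0$.

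\subsection{Products of linear systems}

The next lemma is classical. It contains Hopf's inequality and its equality case; compare \cite{eis}. For $S\subset E$ let $\rk S=\dim_KKS$, and for nonconstant $x\in K$ let $\PP_j(x)=\langle1,x,\dots,x^{j-1}\rangle$.

\begin{lem}\label{hopf}
Let $U\subset K$ and $S\subset E$ be nonzero and finite dimensional.
\begin{itemize}
\item[\textnormal{(a)}] $\dim US\ge\dim S+(\dim U-1)\rk S$.
\item[\textnormal{(b)}] For nonconstant $x\in K$, one can write $S=\bigoplus s_i\PP_{n_i}(x)$ in such a way that $S+xS=\bigoplus s_i\PP_{n_i+1}(x)$.
\item[\textnormal{(c)}] Suppose $\dim U,\dim S\ge2$ and $\dim US=\dim U+\dim S-1$. Then $S$ is a multiple of $\PP_{\dim S}(x)$ for some $x\in K$. For any such $x$, $U$ is a multiple of $\PP_{\dim U}(x)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The space $S$ generates a vector bundle of rank $\rk S$ on $C$. Evaluation at a general point $y$ maps $US$ onto its fiber and kills $U(-y)S$. Now use induction.

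(b) This is Kronecker's normal form \cite[Ch.~XII]{gant} for the pencil of maps $S\to S+xS$ spanned by $1$ and $x$, all of whose members are injective.

(c) By the proof of (a), the equality persists when $U$ is cut down by general points to a pencil $a\langle1,x\rangle$. So $S$ has one summand in (b). Conversely, let $S$ be a multiple of $\PP_{\dim S}(x)$. The dimensions of the spaces $U\PP_j(x)$ increase strictly with $j$, so the equality forces $\dim(U+xU)=\dim U+1$. Thus $U$ has one summand.
\end{proof}

\subsection{Self-duality}

Fix a frame, and define
\[
\Lambda=\bA^0\cap(\bL+K),\qquad\Lambda'=\bA^0\cap(\bL'+K).
\]
Thus $\Lambda$ is the trace-free projection of $\widetilde\Lambda=\bL\cap(K+\bA^0)$. It contains $\bL\cap\bA^0$ with finite codimension, and $\Lambda\cap E^0=\{s^0:s\in V\}$. Over a general point of $C$, the component of an element of $\Lambda$ is regular, and may be replaced by any other regular trace-free one. By \eqref{dual} we have $\widetilde\Lambda^\perp=\bL'+K$. Hence \emph{$\Lambda'$ is the annihilator of $\Lambda$ in $\bA^0$.}

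Let $\iota$ be the identity of $\CT$ or, if $d=2$, possibly the covering involution $\tau$. The finite dimensional space
\[
H_\iota=\bL/(\bL\cap\iota\bL')=(\bL+\iota\bL')/\iota\bL'
\]
has a nondegenerate symmetric form, given on $\bL$ by $(x,x')=\int x\,\iota x'$. Let $I_\iota\subseteq H_\iota$ be the image of $\widetilde\Lambda$, and let $J_\iota$ be the image of $U_\iota=K\cap(\bL+\iota\bL')$.

\begin{lem}\label{iso}
We have $I_\iota=J_\iota^\perp$. The space $\Lambda$ is isotropic if and only if $J_\iota^\perp\subseteq J_\iota$. In particular, an exceptional $L$ is self-dual if and only if there is an adapted frame in which $V_0=V_0'$ and $\Lambda$ is isotropic.
\end{lem}

\begin{proof}
An element $x\in\bL$ is orthogonal to $I_\iota$ exactly when $\iota x\in\bL'+K$, that is, when its class lies in $J_\iota$. If $x=\varphi+\beta\in\widetilde\Lambda$ with $\varphi\in\Lambda$ and $\beta\in K$, then $(x,x)=\pm\int\varphi^2$. This proves the first two statements. For the last, take $\iota$ to be the identity and $\sigma$ the ratio of the two sections in the frame. Then $H_\iota=H^0(L|_F)$ and $J_\iota=J$.
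\end{proof}

We call such a frame \emph{self-dual}. Up to constants, it is unique up to multiplying both sections by the same element of $K$.

Suppose $d=2$, and let $D,D'$ be the divisors of the two sections in a frame. Write
\[
D-\tau D'=D+\tau D-\pi^*\dv\omega-R=F_1-F_2
\]
with $F_1,F_2$ effective and disjoint. They are $\tau$-invariant, both have degree $\dim H_\tau$, and $F_1+F_2\ge R$.

\begin{lem}\label{double}
Let $d=2$. If $H_\tau=0$ in some frame, then $\pi$ is \'etale and $\Nm L\cong\omega_C$. An exceptional $L$ is strongly self-dual if and only if it has a self-dual frame with $I_\tau=0\ne H_\tau$. In that case $F_1+F_2=R$.
\end{lem}

\begin{proof}
The first statement follows from the displayed formula.

Suppose $I_\tau=0\ne H_\tau$ in a self-dual frame. Then $U_\tau\to H_\tau$ is onto with kernel $V_0$, so $\dim U_\tau=m+\deg F_1$. The map $U_\tau\to(\bL+\tau\bL')/\bL$ has the same kernel, so it too is onto. Thus $\pi_*\OO_{F_1}$ and $\pi_*\OO_{F_2}$ are quotients of a line bundle on $C$, and neither $F_i$ contains a divisor $\pi^*y$. Being invariant, they satisfy $F_1+F_2=R$. Hence $L$ is strongly self-dual, with $R_i=F_i$.

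Conversely, let $L$ be strongly self-dual. Take the first section of the frame in $KV_0$, and choose $\omega$ with $\pi_*D=\dv\omega+\pi_*R_1$. Then $F_i=R_i$ and $\dim U_\tau=m+\deg R_2$. It follows that $h^0(L(R_2))=n+\deg R_2$. By Riemann--Roch, all sections of $L'$ vanish on $R_2$, so $\tau V'\subseteq V$. Therefore $\tau V'=V$, the frame is adapted, and $V_0'=V_0$. Counting dimensions gives $J_\tau=H_\tau\neq0$.
\end{proof}

\section{Points Which Are Not Exceptional}

In this section $L$ is not exceptional and $\mu(L)>n$. Thus $W_1(v)\ne0$ for all $v$.

\subsection{Parity}

\begin{pro}\label{parity}
The number $n$ is odd, and $\dim W_1(v)=1$ for general $v$.
\end{pro}

\begin{proof}
Let $v$ vary in a small ball about a general point of $T$, which we shrink as needed. Put $c=\dim W_1(v)$. Take holomorphic nowhere zero sections $u(v)\in W_1(v)$ and $u'(v)\in W_1'(v)$. Differentiating in the direction $w\in T$ gives
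\begin{equation}\label{diff}
\Phi_1(w)(u,\cdot)=-\Phi_1(v)(\partial_wu,\cdot).
\end{equation}
Evaluating on $W_1'$ shows that $(W_1,W_1')$ is a null pair. Let $(V_0,V_0')$ be the maximal one containing it. These spaces form vector bundles of ranks $m,m'$ on the ball.

As $w$ varies, the left side of \eqref{diff} runs through all forms on $V'$ that vanish on $V_0'$. So $Z=W_1+\{\partial_wu\}$ is the orthogonal of $V_0'$ for $\Phi_1(v)$. It contains $V_0$ and has dimension $n+c-m'$. Define $Z'$ symmetrically. Then $\Phi_1(v)$ induces a perfect pairing of $Z/V_0$ with $Z'/V_0'$, and both have dimension
\[
\delta=n+c-m-m'\ge1 .
\]

Let $S=\{(\partial_wu/u)^0:w\in T\}$. Since $uu'\in K$, we have $(\partial_wu'/u')^0=-(\partial_wu/u)^0$. This identifies both $Z/V_0$ and $Z'/V_0'$ with $S$. Fix $v_0$ and differentiate the identity $\Phi_1(v_0)(u(v),u'(v))=0$ twice at $v=v_0$. The result is $\Phi_1(v_0)(\partial_wu,\partial_wu')=0$. So the perfect pairing on $S$ is alternating, and $\delta$ is even.

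For any section $a$ of the bundle $V_0$ we have $a/u\in K$, and hence $(\partial_wa/u)^0=(a/u)(\partial_wu/u)^0$. Therefore
\begin{equation}\label{prod}
(V_0/u)\cdot S\subseteq(V/u)^0 .
\end{equation}
Lemma \ref{hopf}(a) gives $m+\delta-1\le n-m$, that is, $c-1\le m'-m$. By symmetry $c-1\le m-m'$. Hence $c=1$, $m=m'$, and $n=2m+\delta-1$ is odd. We also see that \eqref{prod} is an equality.
\end{proof}

\subsection{Skew line bundles}

We keep the notation of the preceding proof.

\begin{pro}\label{skew}
There are a quadratic extension $E_1\subseteq E$ of $K$, with involution $\tau$, and a frame such that $V\subset E_1$ and $V'=\tau V$. In particular $L$ is skew. Moreover $m=1$, and $v\mapsto[u(v)]\in\mathbb PV$ is dominant.
\end{pro}

\begin{proof}
\emph{Step 1.} We may assume that each zero of the differential $uu'\omega$ on $C$ is either fixed or moves through general points of $C$. We may also assume that the vanishing orders of $u,u',V_0,V_0'$ over each zero are constant.

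Let $y$ be a moving zero. Let $a$ be a general section of $V_0$, with orders $j_1,\dots,j_d$ over $y$. The polar part of $\partial_wa/a$ over $y$ is a multiple of $(j_i/z)_i$, and $V_0/a$ is regular at $y$. Since \eqref{prod} is an equality, for every $s\in V$ the polar part of $s/a$ is a multiple of $(j_i/z)_i$ plus a part common to all sheets. For general $s$ the pole orders are exactly the $j_i$.

If the $j_i$ were equal and positive, $|V|$ would contract a general fiber of $\pi$. This is impossible, since $m<n$. If they are unequal, they must all be $0$ or $1$, and $|V|$ is constant on the set $\Sigma$ of sheets with $j_i=1$. The section $a$ separates $\Sigma$ from the other sheets. So $\Sigma$ is a fiber of $\CT\to C_1$, where $C_1$ is the curve whose function field $E_1$ is generated over $K$ by the ratios of elements of $V$.

The same argument applies to $V_0'$, giving $\Sigma'$ and $E_1'$. Since $V_0V_0'\subset K$, the sets $\Sigma$ and $\Sigma'$ are both empty or are complementary. A nonzero element of $S$ has a pole, so the second case occurs for some $y$. Then $|\Sigma|$ and $|\Sigma'|$ are proper divisors of $d$ with sum $d$, and both equal $d/2$. The fields $E_1,E_1'$ are quadratic over $K$ and induce the same partition of a general fiber, so they coincide. In the frame given by one pair $(u(v_0),u'(v_0))$ we have $V,V'\subset E_1$, and $\tau V_0'\subset KV_0$ for all $v$.

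\emph{Step 2.} Apply Lemma \ref{hopf}(c) to the equality \eqref{prod} and to its analog for $V'$. It gives $\tau V_0'=hV_0$ for some $h\in K$ depending on $v$; for $m=1$ this is trivial. By Step 1, $\tau V_0'$ and $V_0$ have the same vanishing orders over each moving zero. So $\dv h$ is independent of $v$, and we may take $h$ independent of $v$.

The span of the spaces $V_0(v)$ contains all the $\partial_wa$. By the equality \eqref{prod} it is $V$, and likewise for $V'$. Thus $\tau V'=hV$, and we absorb $h$ into the frame.

\emph{Step 3.} Suppose $m\ge2$. By Lemma \ref{hopf}(c), $V_0=a\PP_m(x)$ and $(V/u)^0$ is a multiple of $\PP_{n-m}(x)$, where $a$ and $x$ depend on $v$. Let $N=x^*\OO(1)$. Let $\mathcal E$ be the rank two bundle on $C$ generated by $V$, and let $\mathcal M$ be its line subbundle with generic fiber $Ku$. Then
\[
\mathcal E/\mathcal M\cong N^{n-m-1},\qquad\mathcal M\cong N^{m-1}(\Gamma),
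\]
where $\Gamma$ is the base divisor of $V_0$ in $\mathcal M$. By Step 1, $\Gamma$ is supported on the fixed zeros. So $N^{n-2}\cong\det\mathcal E(-\Gamma)$ leaves finitely many possibilities for $N$. Since $V$ is complete, $h^0(N^{m-1})=m$, and hence $h^0(N)=2$. We may therefore take $x$ independent of $v$.

The space $V^{(m)}=\{s:s\PP_m(x)\subseteq V\}$ contains $a$ and all the $\partial_wa$. It thus has rank two and dimension at least $\delta+1=n-2(m-1)$. Write $V=\bigoplus s_i\PP_{n_i}(x)$ as in Lemma \ref{hopf}(b). Then $V^{(m)}=\bigoplus_{n_i\ge m}s_i\PP_{n_i-m+1}(x)$, of codimension $\sum\min\{n_i,m-1\}$. At least two of the $n_i$ are at least $m$, so there are exactly two summands. As $n$ is odd, one summand $U$ has dimension greater than $n/2$. The null pair $(U,\tau U)$ makes $L$ exceptional, a contradiction.

Thus $m=1$. Then $\dim Z=n$, which gives dominance.
\end{proof}

\begin{pro}\label{skew2}
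Outside Mumford's case, $\mu(L)=n+1$.
\end{pro}

\begin{proof}
Suppose $\mu(L)\ge n+2$, so that $W_2(v)\ne0$ whenever $\dim W_1(v)=1$. Take a general $u\in V$, and pass to the frame $(u,\tau u)$. The directions $v$ with $1\in W_1(v)$ are the classes of elements $\varphi\in\Lambda$. By dominance, $\dim W_1=1$ for general $\varphi$. Then \eqref{second} gives $\int\varphi^2=0$, so $\Lambda$ is isotropic.

If $d>2$, choose a moving zero $y$ with $|\Sigma|=d/2\ge2$. It is a simple zero of $\omega$. Let $\varphi$ be $1/z$ and $-1/z$ at two points of $\Sigma$ and zero elsewhere, where $z$ is a coordinate at $y$. Then $\varphi\in\Lambda$ and $\int\varphi^2\ne0$, a contradiction.

So $d=2$. Return to the frame of Proposition \ref{skew}, and put
\[
U=\{h\in K:hu\in\bL+\tau\bL'\}.
\]
This space is independent of the general element $u$, because the moving zeros of $u$ contain no fiber of $\pi$. By Lemma \ref{iso}, the image $J(u)$ of $Uu$ in $H_\tau$ contains its orthogonal. Its dimension is $\dim U-1$. The map $UV\to H_\tau$ has kernel $V$. By Lemma \ref{hopf}(a) its image has dimension at least $2\dim J(u)\ge\dim H_\tau$. Hence $UV$ maps onto $H_\tau$, and $J(u)$ is isotropic.

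For $h_1,h_2\in U$ and $s_1,s_2\in V$ we have
\[
(h_1s_1,h_2s_2)=\sum_{p\in F_1}\Res_p\bigl(h_1h_2\,s_1\,\tau s_2\,\pi^*\omega\bigr).
\]
This is symmetric in $s_1,s_2$, since $F_1$ is invariant. It vanishes when $s_1=s_2$ is general, so it vanishes identically. Thus $H_\tau=0$, and by Lemma \ref{double} we are in Mumford's case.
\end{proof}

\section{Exceptional Points and the Proof of Theorem \ref{even}}

In this section $L$ is exceptional and the frame is adapted. We put $\nu=m+m'$ and $c=\nu-n>0$.

\subsection{A reduction}\label{secred}

Since $\Phi_1$ vanishes on $V_0\times V_0'$, we always have $\dim W_1\ge c$. Hence $\mu(L)\ge\nu$. Define a bilinear form on $(V_0\oplus\bar V)\times(V_0'\oplus\bar V')$ by
\begin{equation}\label{Delta}
\Delta(\xi)\bigl((a,s),(b,s')\bigr)=\Phi_2(a,b)+\Phi_1(a,s')+\Phi_1(s,b).
\end{equation}
Call $\xi$ \emph{regular} if $\Phi_1(\xi)$ has maximal rank on both $V_0\times\bar V'$ and $\bar V\times V_0'$. By \eqref{el1}, a general $\xi$ is regular.

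For regular $\xi$, the spaces $W_1\subseteq V_0$ and $W_1'\subseteq V_0'$ have dimension $c$. The forms $\Phi_1(s,\cdot)$ on $V_0'$ are exactly those vanishing on $W_1'$. So $(a,s)\mapsto a$ maps the left kernel of $\Delta(\xi)$ isomorphically onto $W_2$. If $\Delta(\xi)$ is nondegenerate, then $\xi$ is regular. Therefore \emph{$\mu(L)=\nu$ if and only if some $\Delta(\xi)$ is nondegenerate.}

Let $r=\lfloor c/2\rfloor$, and choose general elementary directions $\xi_1,\dots,\xi_r$ at points $y_1,\dots,y_r$. Put
\[
A=V_0\bigl(-2\textstyle\sum y_i\bigr),\qquad A'=V_0'\bigl(-2\textstyle\sum y_i\bigr).
\]
For $\eta\in\bA^0$ which is zero over the $y_i$, let $\Delta_*(\eta)$ be the restriction of $\Delta(\eta)$ to $(A\oplus\bar V)\times(A'\oplus\bar V')$.

\begin{lem}\label{limit}
Choose vectors in $V_0$ dual to the forms $a(y_i)$ and $\dot a(y_i)$, and multiply them by $\rho^{-3/2}$ and $\rho^{-1/2}$ respectively. Do the same in $V_0'$. In the resulting bases, as $\rho\to+\infty$, the form $\Delta(\eta+\rho\sum\xi_i)$ tends to the direct sum of $\Delta_*(\eta)$ and a nondegenerate form.
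\end{lem}

\begin{proof}
By \eqref{el1} and Lemma \ref{el2}, the only terms that do not tend to zero are $\Delta_*(\eta)$ and the terms $\frac12\rho^2\Tr(\lambda_i^2)(\dot ab-a\dot b)(y_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

\begin{pro}\label{equal}
If $\mu(L)>\nu$, then $c$ is odd and $m=m'$. In particular $n$ is odd.
\end{pro}

\begin{proof}
By Lemma \ref{limit}, every $\Delta_*(\eta)$ is degenerate. If $c$ is even, then $\dim A=\dim\bar V'$ and $\dim A'=\dim\bar V$. Up to sign, $\det\Delta_*$ is then the product of the determinants of $\Phi_1$ on $A\times\bar V'$ and $\bar V\times A'$. By \eqref{el1}, each is nonzero on a sum of the appropriate number of general elementary directions. This is a contradiction.

So $c$ is odd. Put
\[
k=\dim A=\dim\bar V'+1,\qquad k'=\dim A'=\dim\bar V+1 .
\]
Call $\eta$ \emph{$*$-regular} if $\Phi_1(\eta)$ has maximal rank on $A\times\bar V'$ and $\bar V\times A'$. Its kernels are then spanned by single elements $a\in A$ and $b\in A'$, and $\Delta_*(\eta)$ has corank at most one. Degeneracy means that
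\begin{equation}\label{van}
\Phi_2(\eta)(a,b)=0 .
\end{equation}

Suppose $k\ne k'$; by symmetry we may assume $k<k'$. Take $\eta=\sum_{j<k'}\rho_j\eta_j$, with $\eta_j=\xi(w_j,\lambda_j)$ general. For general $\rho$, the section $b$ is the one vanishing at all the $w_j$, and these zeros are simple. By Lemma \ref{el2}, equation \eqref{van} reads
\[
\sum_j\rho_j^2\Tr(\lambda_j^2)\,a(w_j)\,\dot b(w_j)=0 .
\]
By continuity this holds whenever $\Phi_1(\eta)$ has maximal rank on $A\times\bar V'$. Take $\rho_j\ne0$ for $j\le k$ and $\rho_j=0$ for $j>k$. Let $\sum_{j\le k}\kappa_j'\langle\lambda_j,\cdot\rangle=0$ be the unique relation on $\bar V'$; all $\kappa_j'$ are nonzero. We may take $a(w_j)=\kappa_j'/\rho_j$. The displayed sum is then a nonzero linear form in $\rho$, a contradiction.
\end{proof}

Theorem \ref{even} follows from Propositions \ref{parity} and \ref{equal}. \qed

\subsection{When the second order term vanishes}

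\begin{pro}\label{selfdual}
We have $\mu(L)>\nu$ if and only if $n$ is odd and $L$ is self-dual. In that case, in a self-dual frame, $\Lambda=\Lambda'$, $\bar V=\bar V'$, and $W_2=W_2'\ne0$ for every regular $\xi$.
\end{pro}

\begin{proof}
Suppose that $n$ is odd and the frame is self-dual. Then $\Lambda\subseteq\Lambda'$, so $\bar V\subseteq\bar V'$, and the dimensions are equal. Hence $W_1=W_1'$ for regular $\xi$. A first order lift $x_1$ of $u\in W_1$ lies in $\widetilde\Lambda$, so \eqref{second} gives $\Phi_2(u,u)=\frac12\int x_1^2=0$. Thus $\Phi_2$ is alternating on the odd dimensional space $W_1$. It follows that $W_2=W_2'\ne0$ and $\mu(L)>\nu$.

Now suppose $\mu(L)>\nu$, and continue the proof of Proposition \ref{equal} with $k=k'$.

\emph{Step 1: there is $\sigma\in K$ with $A'=\sigma A$ and $\bar V'=\sigma\bar V$.} This is trivial for $k=1$. For $k\ge2$ take $\eta=\sum_{j\le k}\rho_j\eta_j$ as before. Let $(\kappa_j)$ and $(\kappa_j')$ be the relations among the $\langle\lambda_j,\cdot\rangle$ on $\bar V$ and $\bar V'$. Let $a_j\in A$ and $b_j\in A'$ be the bases dual to evaluation at the $w_j$. Then
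\[
a=\sum\kappa_j'a_j/\rho_j,\qquad b=\sum\kappa_jb_j/\rho_j .
\]
For $i\ne j$, the coefficient of $\rho_i/\rho_j$ in \eqref{van} gives
\begin{equation}\label{kappa}
\kappa_i\kappa_j'\,\dot a_j(w_i)=\kappa_i'\kappa_j\,\dot b_j(w_i).
\end{equation}
Consequently $\dot a_j(w_i)\dot a_i(w_j)=\dot b_j(w_i)\dot b_i(w_j)$.

Let $\det_A(w_1,\dots,w_k)$ be the determinant of the values of a fixed basis of $A$. Computing in the basis $(a_j)$ shows that
\[
\partial_i\partial_j\log{\det}_A=-\dot a_j(w_i)\,\dot a_i(w_j).
\]
So the symmetric rational function $\det_{A'}/\det_A$ on $C^k$ has vanishing mixed logarithmic derivatives. It is therefore a product $\prod\sigma(w_j)$ with $\sigma\in K$, and $A'=\sigma A$.

Now $b_j=\sigma a_j/\sigma(w_j)$ and $\dot a_j(w_i)\ne0$. By \eqref{kappa}, $(\kappa_j)$ is proportional to $(\kappa_j'\sigma(w_j))$. Hence the $k$ general forms $\langle\lambda_j,\cdot\rangle$ are dependent on $\sigma\bar V+\bar V'$. This space thus has dimension $k-1$, so $\sigma\bar V=\bar V'$.

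\emph{Step 2: $\sigma\Lambda=\Lambda'$.} Let $a\in A$ be nonzero and vanish at $w_1,\dots,w_{k-1}$. For $\varphi\in\Lambda$ which is zero over the $y_i$, put $\eta=\varphi/a$. Since $\sigma\bar V=\bar V'\subset\Lambda'$, we have $a\in W_1$ and $\sigma a\in W_1'$. By \eqref{second},
\[
\Phi_2(\eta)(a,\sigma a)=\tfrac12\int\sigma\varphi^2 .
\]
The direction $\eta$ is $*$-regular for $\varphi=a\sum_{j<k}\eta_j$, and hence for general $\varphi$. So $\int\sigma\varphi^2=0$ by \eqref{van}. The spaces $A$ and $A'$ vanish to order exactly two at each $y_i$, so $\sigma$ is regular there. The identity therefore holds on all of $\Lambda$, which gives $\sigma\Lambda\subseteq\Lambda'$. Exchanging $L$ and $L'$ gives equality.

\emph{Step 3.} If $h\in K$ satisfies $h\Lambda=\Lambda$, then the powers of $h$ have bounded poles, so $h$ is constant. Thus $\sigma$ is independent of the $y_i$, up to a constant. As the $y_i$ vary, the spaces $A$ span $V_0$ and the spaces $A'$ span $V_0'$. Indeed, the tangent lines to a curve other than a line have no common point in characteristic zero, and one applies this $r$ times. So $V_0'=\sigma V_0$. Absorbing $\sigma$ into the frame gives $V_0=V_0'$ and $\Lambda=\Lambda'$, and Lemma \ref{iso} shows that $L$ is self-dual.
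\end{proof}

\section{Self-dual Points and the Proof of Theorem \ref{odd}}

Until Section \ref{secend}, $n$ is odd, $L$ is self-dual, and we are not in Mumford's case. We use a self-dual frame, so $\Lambda$ is its own annihilator in $\bA^0$. We keep the notation $r,y_i,\xi_i,A,k$ of Section 4; note that $m=2r+k$.

\subsection{The third order obstruction}

Call $\xi$, or its class $v$, \emph{good} if it is regular and $\dim W_2=1$. This is an open condition on $v$. By Lemma \ref{limit}, $\eta+\rho\sum\xi_i$ is good if $\eta$ is $*$-regular and $\rho$ is large. Along a good direction, $\THT$ has order $\nu+1+\sum_{j\ge3}\dim W_j$.

For nonzero $u\in V_0$, $\varphi\in\Lambda$ and $f\in K$ put
\[
Q_f(\varphi)=\int\frac{f\varphi^2}{u}.
\]
This is unchanged if an element of $K$ is added to $\varphi$, and $Q_u=0$.

Let $\xi$ be good, and let $(u,s)$ span the left kernel of $\Delta(\xi)$. By \eqref{second}, all second order lifts of $u$ have the same $\varphi=x_1^0\in\Lambda$. Up to a common scalar, the pair $(u,\varphi)$ is characterized by
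\begin{equation}\label{pair}
\varphi\equiv u\xi\pmod{E^0},\qquad Q_b(\varphi)=0\quad\text{for all }b\in V_0 .
\end{equation}

For any $\varphi\in\Lambda=\Lambda'$ there are $\alpha,\beta\in K$ with $\varphi+\beta\in\bL$ and $\varphi+\alpha\in\bL'$. They are unique modulo $V_0$, and we choose them linearly in $\varphi$. Put $\Psi(\varphi)=\alpha+\beta$ and
\[
O_3(u,\varphi)=\frac13\int\frac{\varphi^3}{u}+\frac12\,Q_{\Psi(\varphi)}(\varphi).
\]

\begin{lem}\label{third}
For a good $\xi$ with pair $(u,\varphi)$, we have $W_3=0$ if and only if $O_3(u,\varphi)\ne0$.
\end{lem}

\begin{proof}
Take a second order lift with $x_1=\varphi+\beta$. Since $W_2'=\CX u$, Lemma \ref{smith} and \eqref{lift} show that the obstruction is $\int x_1x_2-\frac13\int x_1^3/u$. As $\varphi+\alpha\in\bL'$ and $x_2\in\bL$,
\[
\int x_1x_2=\int(\beta-\alpha)x_2=\tfrac12Q_{\beta-\alpha}(\varphi).
\]
Also $\frac13\int x_1^3/u=\frac13\int\varphi^3/u+Q_\beta(\varphi)$. The difference is $-O_3$.
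\end{proof}

\subsection{Coverings of degree at least three}

\begin{pro}\label{d3}
If $d\ge3$, then $\mu(L)=\nu+1$.
\end{pro}

\begin{proof}[Proof when $n\ge3$]
Here $m\ge2$. Call $\lambda$ isotropic if $\Tr\lambda=\Tr\lambda^2=0$. Isotropic vectors span the trace-zero hyperplane. So there is a $*$-regular $\eta$ which is a sum of $k-1$ elementary directions with isotropic $\lambda$. Take $\rho$ so that $\eta+\rho\sum\xi_i$ is good. The vector of each $\rho\xi_i$ lies in a hyperbolic plane, so it is a sum of two isotropic vectors. Move one of the two to a nearby fiber.

By openness we obtain a good direction $\xi=\sum_{j=1}^{m-1}\xi(w_j,\lambda_j)$, with the $w_j$ general and the $\lambda_j$ isotropic. Let $u\in V_0$ have simple zeros at the $w_j$, and put $\varphi=u\xi\in\Lambda$. Then $\Tr\varphi^2=0$, so every $Q_f(\varphi)$ vanishes and \eqref{pair} holds. We get
\[
O_3=\frac13\sum_j\dot u(w_j)^2\Tr(\lambda_j^3).
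\]
Each component of the isotropic cone contains a vector $(1,\zeta,\zeta^2,0,\dots,0)$, with $\zeta$ a primitive cube root of unity. So $\Tr\lambda^3$ vanishes on no component, and a small change of $\lambda_1$ makes $O_3\ne0$.
\end{proof}

\begin{proof}[Proof when $n=1$]
Choose the frame with $u=1$. Then $\omega$ is holomorphic, and every $\varphi\in\Lambda$ is a good direction with pair $(1,\varphi)$. Suppose $O_3$ vanishes on $\Lambda$.

Since $\tilde g>g\ge1$, the form $\pi^*\omega$ vanishes at a point lying over some $y\in C$. Choose a coordinate at $y$ with $\omega=z^{2q-1}dz$, where $2q$ is a positive integer. At a point $p$ over $y$ of ramification index $e$, the local field is $\CX((z^{1/e}))$. We say that $z^{-a}$ has pole order $a\in\frac1e\ZZ$. Two monomials at $p$ pair nontrivially exactly when their pole orders add up to $2q$.

Let $\fa_<$ and $\fa_\le$ be the adeles supported over $y$ with pole orders $<q$ and $\le q$. They are annihilators of each other over $y$. So at each $p$, one of $\bL_p,\bL_p'$ lies in $\fa_<$, and the other contains $\fa_{\le,p}$. We make three observations, the first two of which also hold for $\bL'$.

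(i) \emph{Let $e\ge2$. Then $\fa_{<,p}\subseteq\bL_p\subseteq\fa_{\le,p}$, and $q\in\frac1e\ZZ$ implies $q\in\ZZ$.} Monomials of non-integral order have trace zero. So $\bL_p$ contains none of order $a\ge q$, since this monomial and the one of order $2q-a$ would contradict the isotropy of $\Lambda$. It contains none of integral order $a>q$ either, since then $a-1/e\ge q$. This gives the second inclusion, for both lattices, and the first follows by duality. If $q\in\frac1e\ZZ$, one of the lattices contains $z^{-q}$, so $q\in\ZZ$.

(ii) \emph{There is at most one $p$ over $y$ with $\bL_p\not\subseteq\fa_<$.} Otherwise $\bL$ contains $z^{-\lceil q\rceil}$ at two points. Let $\epsilon$ be a nonzero real trace-zero vector supported on them. Then $\epsilon z^{-\lceil q\rceil}$ and $\epsilon z^{\lceil q\rceil-2q}$ lie in $\Lambda$ and pair nontrivially.

(iii) \emph{Elements of $\Lambda$ have pole order at most $q$ over $y$, and $\fa_<\cap\bA^0\subseteq\Lambda$.} By (i), (ii) and $d\ge3$, there is a point over $y$ where both lattices lie in $\fa_\le$. Hence $\beta-\alpha\in K$ has pole order at most $q$ at $y$. At every $p$, one of $\varphi+\alpha$ and $\varphi+\beta$ has pole order less than $q$. So both have pole order at most $q$, and so does their trace-free part $\varphi$. The inclusion follows by taking annihilators.

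There are now three cases.

\emph{Case 1: $\pi$ is \'etale over $y$.} By (ii), both lattices lie in $\fa_<$ at some point, which forces $q\notin\ZZ$. Since $\omega$ vanishes at $y$, we have $q\ge\frac32$. By (iii), $\Lambda$ contains $\varphi=(1,\zeta,\zeta^2,0,\dots,0)h$ for every $h\in\CX((z))$ of pole order less than $q$. As $\Tr\varphi^2=0$, we have $O_3=\Res(h^3\omega)$. Its trilinear form is nonzero on the monomials of orders $q-\frac12,\,q-\frac12,\,1$. This is a contradiction.

\emph{Case 2: some $p$ over $y$ has $e\ge3$.} Let $\varphi$ be a combination of monomials at $p$ of non-integral order less than $q$. By (i), $\varphi\in\bL\cap\bL'$, so $O_3=\frac13\int\varphi^3$. Let $a$ be the largest element of $\frac1e\ZZ$ below $q$. Either $a=q-\frac1{2e}$, or $q\in\ZZ$ and $a=q-\frac1e$. In both cases the orders $a,\,a,\,2q-2a$ are non-integral and less than $q$. So the trilinear form is nonzero, a contradiction.

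\emph{Case 3: some $p$ over $y$ has $e=2$.} Then $q\in\ZZ$, and there is another point over $y$. Hence $\fa_\le\cap\bA^0\ne\fa_<\cap\bA^0$. Suppose $\beta-\alpha$ always had pole order less than $q$. The argument of (iii) would show that $\Lambda$ has pole orders less than $q$ over $y$, and that it contains $\fa_\le\cap\bA^0$. This is absurd. So for some $\varphi$ the function $\beta-\alpha$ has pole order exactly $q$, and then so does $\chi=2\varphi+\alpha+\beta$ at $p$.

Let $\varphi_1$ be a combination of monomials at $p$ of non-integral order less than $q$. The coefficient of $\epsilon$ in $O_3(1,\varphi_1+\epsilon\varphi)$ is $\frac12\int\chi\varphi_1^2$. Its bilinear form is nonzero on the monomials of orders $q-\frac12$ and $\frac12$. This is again a contradiction.
\end{proof}

\subsection{Double coverings}

Let $d=2$, and write $H,I,J$ for $H_\tau,I_\tau,J_\tau$. By Lemmas \ref{iso} and \ref{double}, $H\ne0$ and $I\subseteq J=U_\tau/V_0$. We have
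\[
\Psi(\varphi)=(\varphi+\beta)+\tau(\varphi+\alpha).
\]
So $\Psi(\varphi)$ lies in $U_\tau$ and has the same class in $H$ as $\varphi+\beta$. Thus $\Psi$ maps $\Lambda$ onto $I$. Since $\varphi^3$ has trace zero, $O_3=\frac12Q_{\Psi(\varphi)}(\varphi)$.

Suppose $I=0$. Then $O_3=0$ for all good directions, so $\mu(L)\ge\nu+2$. By Lemma \ref{double}, $H=J$ is an orthogonal sum of lines indexed by the points $p\in F_1$. Choose $f_p\in U_\tau$ mapping to a unit vector in the line at $p$, and put
\[
O_4(u,\varphi)=\sum_{p\in F_1}Q_{f_p}(\varphi)^2 .
\]

\begin{lem}\label{fourth}
If $I=0$ and $\xi$ is good with $O_4(u,\varphi)\ne0$, then $W_4=0$.
\end{lem}

\begin{proof}
Let $x_t$ be a lift of $u$ to order four. Then $x_t\cdot\tau x_t\in K[t]$ modulo $t^5$, so $(x_t,x_t)\equiv0$ modulo $t^5$. The classes of $u$ and $x_1$ in $H$ lie in $I=0$. Hence $(x_2,x_2)=0$. But $(x_2,f_p)=\int x_2f_p=\frac12Q_{f_p}(\varphi)$ by \eqref{lift}, so $O_4=0$.
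\end{proof}

\begin{pro}\label{d2}
We have $\mu(L)=\nu+1$ if $I\ne0$, and $\mu(L)=\nu+2$ if $I=0$.
\end{pro}

\begin{proof}
Put $O=O_3$ if $I\ne0$, and $O=O_4$ if $I=0$. We must find a good direction with $O\ne0$.

Take general points $w_1,\dots,w_{k-1}$, let $u\in A$ be nonzero and vanish at them, and put
\[
U=U_\tau\bigl(-2\textstyle\sum y_i-\sum w_j\bigr).
\]
Then $U/\CX u\cong U_\tau/V_0$, so we may choose $\Psi(\varphi)$ and the $f_p$ in $U$. By \eqref{pair}, this does not affect the value of $O$ on the pair of a good direction. For $f\in U$, the function $f/u$ is regular at the $y_i$ and $w_j$. So the polynomial $O(u,\cdot)$ on $\Lambda$ does not involve the components over those points.

\emph{Step 1: $O(u,\cdot)$ is not zero on $\Lambda$.} Suppose first that $l=\dim I>0$ and that $O_3(u,\cdot)=0$. Let $f_1,\dots,f_l\in U$ represent a general basis of $I$, and write $\Psi=\sum\Psi_jf_j$ modulo $u$. The linear forms $\Psi_j$ are independent, and $\sum\Psi_jQ_{f_j}=0$. So $Q_{f_1}$ vanishes on the subspace $\Psi_2=\dots=\Psi_l=0$, and has rank at most $2l-2$.

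Let $h=f_1/u$, with polar divisor $\Gamma$. The differentials $u^2\omega$ and $f_ju\,\omega$ are holomorphic. Since $f_1$ is general, $h^0(\Gamma)\ge l+1$ and $\Gamma\le\dv(u^2\omega)$. Clifford's theorem gives $\deg\Gamma\ge2l$.

Adding a constant to $h$ does not change $Q_{f_1}$. So we may assume that $h$ has $\deg\Gamma$ simple zeros, at general points. The radical of $Q_{f_1}$ is $\Lambda\cap h^{-1}\Lambda$, and therefore
\[
\rk Q_{f_1}=\dim\frac{h\Lambda}{\Lambda\cap h\Lambda}=\dim\frac{\Lambda}{\Lambda\cap h\Lambda}\ge\deg\Gamma\ge2l .
\]
The second equality holds because $\Lambda$ is commensurable with the lattice of a line bundle on $C$, and $\dv h$ has degree zero. The next inequality comes from evaluation at the zeros of $h$. This contradicts the bound $2l-2$.

Now suppose $I=0$. Fix $p\in F_1$ and a coordinate $z$ on $\CT$ at $p$ with $\tau z=-z$. Then $f_p$ generates $\bL_p$, and $f_p^2\pi^*\omega$ has a simple pole at $p$. The invariant function $u/f_p$ vanishes at $p$ to some order $2j\ge2$. For $p'\ne p$, the function $f_{p'}/f_p$ vanishes there to order at least two. Let $\varphi\in\Lambda$ be $f_p\,(z+\rho z^{2j-1})$ at $p$ and zero elsewhere. Then $Q_{f_p}(\varphi)$ is a nonconstant polynomial in $\rho$, while the other $Q_{f_{p'}}(\varphi)$ are constant. So $O_4(u,\cdot)\ne0$.

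\emph{Step 2: there is $\varphi\in\Lambda$, zero over the $y_i$, such that $O(u,\varphi)\ne0$, $Q_b(\varphi)=0$ for all $b\in A$, and $\varphi/u$ is $*$-regular.} Let $\eta_j=\xi(w_j,(1,-1))$. Consider elements
\[
\varphi=\varphi_0+u\sum\rho_j\eta_j ,
\]
where $\varphi_0\in\Lambda$ is zero over all $y_i$ and $w_j$. Complete $u$ to a basis of $A$ by elements $b_j$ with $b_j(w_i)=\delta_{ij}$. The conditions $Q_b(\varphi)=0$ become
\begin{equation}\label{root}
Q_{b_j}(\varphi_0)+2\dot u(w_j)\rho_j^2=0\qquad(1\le j<k).
\end{equation}

We first find one solution with $\varphi/u$ $*$-regular. The direction $\eta=\sum\eta_j$ is $*$-regular, with kernel $u$. Since $Q_u=0$, there is $s\in\bar V\subset\Lambda$ such that
\[
Q_b(u\eta+s)=Q_b(u\eta)+2\Phi_1(\eta)(s,b)=0\qquad(b\in A).
\]
Delete the components of $u\eta+s$ over the $y_i$. Replace its component over $w_j$ by the multiple of $u\eta_j$ with the same value. These changes affect neither $Q_b(\varphi)$ for $b\in A$, nor $\Phi_1(\varphi/u)$ on $A\times\bar V$. So we have the desired solution.

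When $\varphi_0$ is moved slightly along a line, \eqref{root} has a nearby solution $(\rho_j)$, and $*$-regularity persists. By Step 1, the line can be chosen so that $O(u,\varphi)=O(u,\varphi_0)\ne0$.

\emph{Step 3.} With $\varphi$ as in Step 2, put $\eta=\varphi/u$, and write $\varphi+\beta=u\eta-G(u\eta)+s$ with $s\in V$. By \eqref{second}, $(u,s)$ spans the left kernel of $\Delta_*(\eta)$. The direction $\xi_\rho=\eta+\rho\sum\xi_i$ is good for large $\rho$. By Lemma \ref{limit}, the left kernel of $\Delta(\xi_\rho)$ has a generator $(u_\rho,s_\rho)$ which tends to $(u,s)$, with $\rho\,u_\rho(y_i)\to0$. Choose representatives $s_\rho\in V$ tending to $s$.

Consider the first order lift
\[
x_\rho=u_\rho\xi_\rho-G(u_\rho\eta)-\rho\sum u_\rho(y_i)G(\xi_i)+s_\rho .
\]
Its class in $H$ tends to that of $\varphi+\beta$. An element $f\in U$ vanishes doubly at each $y_i$. So by \eqref{second}, \eqref{el1} and Lemma \ref{el2}, $\int fx_\rho^2/u_\rho$ tends to $Q_f(\varphi)$. Hence $O(u_\rho,x_\rho^0)$ tends to $O(u,\varphi)\ne0$.
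\end{proof}

\subsection{Proof of Theorem \ref{odd}}\label{secend}

(a) If $L$ is skew, every $\Phi_1(v)$ is an alternating form on a space of odd dimension. So $\mu(L)>n$. Conversely, if $\mu(L)>n$, then $L$ is skew by Proposition \ref{skew}, and $\mu(L)=n+1$ by Proposition \ref{skew2}.

(b) If $L$ is not self-dual, then $\mu(L)=\nu(L)$ by Proposition \ref{selfdual}. Otherwise apply Proposition \ref{d3} when $d\ge3$, and Proposition \ref{d2} with Lemma \ref{double} when $d=2$. \qed

\section{Consequences}

\subsection{Upper bounds and examples}

\begin{cor}
Outside Mumford's case, $\mu(L)\le2h^0(L)+2$. If in addition $\mu(L)>h^0(L)$, then $h^0(L)\le g$ and $\mu(L)\le g+3$, whatever the degree of $\pi$.
\end{cor}

\begin{proof}
Clearly $\nu(L)\le2n$, and Lemma \ref{hopf}(a) gives $\nu(L)\le g+1$. If $L$ is skew, then $s\mapsto s\cdot\psi(s)$ is given by $g$ quadrics on $\mathbb P^{n-1}$ with no common zero, so $n\le g$. Now apply Theorems \ref{even} and \ref{odd}.
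\end{proof}

\begin{rem}
Both corrections in Theorem \ref{odd}(b) occur, and the first bound above is attained.

Let $\CT$ have genus two, let $C$ be elliptic, and suppose $\pi$ has a point $p$ of ramification index three. Then $L=\OO(p)$ is an exceptional theta characteristic, and $\mu(L)=3$.

Next let $C$ have genus two, let $\vartheta$ be an even theta characteristic, and let $y_1+y_2\in|\vartheta^2|$ be reduced. Let $\pi$ be the associated double cover, ramified at $p_1,p_2$, and put $L=\OO(2p_1+p_2)$. Then $\pi_*L=\OO(y_1)\oplus\vartheta$, so $h^0(L)=1$. The divisor $3p_1+3p_2$ is that of a differential from $C$, so $\nu(L)=2$. Finally $\Nm L=\omega_C(y_1)$ and $L(p_2)=\pi^*\omega_C$. So $L$ is strongly self-dual, and $\mu(L)=4$ at a smooth point of $\THT$.
\end{rem}

\subsection{Tangent cones}

When $\mu(L)=h^0(L)$, the tangent cone is defined by $\det\Phi_1$, by Kempf's theorem. For exceptional points of $\Xi$, see \cite[\S6.3]{cm} and \cite{svpf,svpar}. The following equation holds for any covering. Choose a linear lifting $T\to\bA^0$, so that \eqref{Delta} is a matrix of linear and quadratic forms on $T$.

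\begin{cor}
Let $L$ be exceptional, and suppose that $h^0(L)$ is even or that $L$ is not self-dual. Then $\det\Delta$ defines the tangent cone to $\THT|_{L+P}$ at $L$ as a scheme.
\end{cor}

\begin{proof}
Over the formal neighborhood of $0\in T$, the cohomology is computed by the map $s\mapsto e^\xi s$ from $E=V\oplus E_c$ to $\bA/\bL=Y\oplus E_c$. Eliminating $E_c$ leaves an $n\times n$ matrix $\Phi_1+\Phi_2+\cdots$ whose determinant defines $\THT|_{L+P}$.

Replace $\xi$ by $t\xi$, and divide by $t$ the rows belonging to $V_0$ and the columns belonging to $V_0'$. At $t=0$ the result is $\Delta(\xi)$. So the determinant begins with $\det\Delta$, in degree $\nu(L)$. This term is nonzero by Section \ref{secred} and Proposition \ref{selfdual}.
\end{proof}

\end{document}
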